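\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ga}[1]{\langle#1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Optimal partial Schauder estimates]{Optimal exponents in partial Schauder estimates for second-order elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elliptic equations whose coefficients are $\delta$-H\"older continuous in $q$ of the $d$ variables and only measurable in the rest. For $W^1_p$ and $W^2_p$ solutions, Dong and Kim proved partial Schauder estimates with exponents up to $\delta-d/p$. We show that this bound can always be raised, and we identify the best exponent valid for all ellipticity constants as a root of a quadratic equation. For non-divergence equations with at least three rough variables the identification requires $p\ge p_0(d)$, and we prove that such a restriction is necessary in high dimensions. The main tool is a Hessian estimate, weighted by the Green function, whose exponent depends only on $d$.
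\end{abstract}
\maketitle

\section{Introduction}

Schauder theory turns H\"older continuity of the coefficients and data of an elliptic equation into H\"older continuity of the derivatives of its solutions. A partial Schauder estimate does this in some of the variables only. Such estimates go back to P. Fife \cite{Fife} and arise naturally for laminated materials \cite{CKV}.

Write $x=(x',x'')\in\bR^q\times\bR^m=\bR^d$, where $q,m\ge1$, and set
\[
[u]_{x',\delta;\,\Omega}=\sup_{\substack{(x',x''),(y',x'')\in\Omega\\ x'\ne y'}}\frac{|u(x',x'')-u(y',x'')|}{|x'-y'|^\delta}.
\]
Let $k=1$ for equations in divergence form and $k=2$ for those in non-divergence form. The problem is to find the regularity of $D^k_{x'}u$ when the coefficients are $\delta$-H\"older continuous in $x'$.

There is no loss of exponent if the coefficients are independent of $x'$ \cite{DK11,TW,DK}, or if $m=1$ \cite{Dong}. For continuous coefficients, Y. Jin, D. Li, and X.-J. Wang \cite{JLW} obtained all exponents below $\delta-d/p$ for $W^2_p$ solutions. For coefficients merely measurable in $x''$, the best result known to us is that of H. Dong and S. Kim \cite[Theorem 2.6]{DK}: if $u\in W^k_p$ and $p>d/\delta$, then $D^k_{x'}u\in C^\sigma$ whenever $\sigma\le\delta-d/p$ and $\sigma<\delta_0$. Here $\delta_0$ is the De Giorgi--Nash or Krylov--Safonov exponent.

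We show that $\delta-d/p$ should be replaced by the solution of
\[
\sigma=\delta-\frac dp+\frac{q\delta}{p\,(l+\sigma)},
\]
and the threshold $p>d/\delta$ by $p>d/\delta-q/l$. We prove the estimate with this exponent, and prove that no larger exponent works for all ellipticity constants, in three cases:
\begin{enumerate}[1.]
\item non-divergence form with $m\ge3$ and $p\ge d+100\,qd\log d$, where $l=2$;
\item divergence form with $m\ge2$, where $l=1$;
\item non-divergence form with $m=2$, where $l=1$.
\end{enumerate}
For the remaining $p>d$ in the first case we still improve on $\delta-d/p$ by an amount independent of the ellipticity, but we do not determine the best exponent. We prove that the formula above is in general false there.

The gain comes from the fact that a solution which is regular in $x'$ cannot concentrate in a small ball without also concentrating along a much longer cylinder. In divergence form, Caccioppoli's inequality makes this effective. In non-divergence form there is no such inequality for $D^2u$; even $W^1_1$ estimates fail, as N. Q. Le, Q. Sun, and H. V. Tran \cite{LST} recently showed. One has F.-H. Lin's $W^2_\ep$ estimate \cite{Lin}, but its exponent depends on the ellipticity (cf.\ \cite{ASS}). We prove that this dependence disappears when Lebesgue measure is replaced by the Green measure. The proof iterates an obstacle problem for the Monge--Amp\`ere operator, which takes the place of the convex envelopes in \cite[Chapter 7]{CC}. A different obstacle argument was recently used for maximum estimates in \cite{CTW}. We also use N. Trudinger's mollification method \cite{Tr}, as in \cite{DK11,DK}, and X.-J. Wang's summation over frozen solutions \cite{Wang}.

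Section \ref{sec2} states the results. The estimates are proved in Section \ref{sec3}, and the counterexamples are constructed in Section \ref{sec4}.

\section{Main results}\label{sec2}

Let $Lu=a^{ij}D_{ij}u$ and $\cL u=D_i(a^{ij}D_ju)$, where $a$ is measurable, symmetric in the case of $L$, and
\begin{equation}\label{ell}
a(x)\xi\cdot\xi\ge\nu|\xi|^2,\qquad |a(x)\xi|\le\nu^{-1}|\xi|.
\end{equation}
We write $|u|_{0;\Omega}$ for the supremum norm and $[u]_{\sigma;\Omega}$ for the H\"older semi-norm in all variables. Throughout, $\delta\in(0,1]$ and $p<\infty$. For $l\in\{1,2\}$ and $0<s\le q$, let $\sigma_l(s)$ be the unique zero in $(-l,\infty)$ of the increasing function
\begin{equation}\label{root}
\sigma\mapsto\sigma-\delta+\frac dp-\frac{s\delta}{p\,(l+\sigma)}.
\end{equation}
Then $\sigma_l(s)>\delta-d/p$. Moreover, $\sigma_l(s)>0$ exactly when $p>d/\delta-s/l$, and in that case $\sigma_l(s)<\delta-m/p$. Put
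\[
c_d=\frac1{100\,d\log d},\qquad q_*=\min\{q,\ c_d(p-d)\}.
\]

\begin{theorem}\label{main}
Let $\sigma>0$ and $K:=1+[a]_{x',\delta;B_1}<\infty$. Let $f$ be bounded with $[f]_{x',\sigma;B_1}<\infty$, and let $u\in W^k_p(B_1)$. Assume one of the following.
\begin{enumerate}[(i)]
\item $k=2$, $p>d$, $Lu=f$ in $B_1$, and $\sigma\le\sigma_2(q_*)$.
\item $k=1$, $p\ge2$, $\cL u=\dv f$ in $B_1$, and $\sigma\le\sigma_1(q)$.
\item $k=2$, $m=2$, $p\ge2$, $Lu=f$ in $B_1$, and $\sigma\le\sigma_1(q)$.
\end{enumerate}
Then $D^k_{x'}u$ is continuous in $B_{1/2}$ and, with $N=N(d,\nu,p,\delta,\sigma)$,
\begin{equation}\label{est}
|D^k_{x'}u|_{0;B_{1/2}}+[D^k_{x'}u]_{x',\sigma;B_{1/2}}\le N\Big([f]_{x',\sigma;B_1}+K^{(\sigma+d/p)/\delta}\norm{D^ku}_{L_p(B_1)}\Big).
\end{equation}
There is $\delta_0=\delta_0(d,\nu)>0$ such that, if $\sigma<\delta_0$, the same bound holds for $[D^k_{x'}u]_{\sigma;B_{1/2}}$. In case (iii), all of this holds for $DD_{x'}u$.
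\end{theorem}

\begin{remark}
For $\sigma\le\delta-d/p$ the power of $K$ is at most one, so Theorem \ref{main} contains \cite[Theorems 2.6 and 2.10 (i)]{DK}. Estimate \eqref{est} itself does not require $\sigma<\delta_0$.
\end{remark}

The next theorem shows that (ii) and (iii) are optimal when $m\ge2$, and that (i) is optimal when $m\ge3$ and $p\ge d+q/c_d$.

\begin{theorem}\label{sharp}
Let $p>m\ge2$ and $k\in\{1,2\}$. Put $l=2$ if $k=2$ and $m\ge3$, and $l=1$ otherwise. For every $\sigma\in(0,1)$ with $\sigma>\sigma_l(q)$ there are $\nu>0$, a symmetric $a$ satisfying \eqref{ell} and $[a]_{x',\delta;B_1}<\infty$, and a solution $u\in W^k_p(B_1)$ of $\cL u=0$ (if $k=1$) or $Lu=0$ (if $k=2$) such that
\[
[D^k_{x'}u]_{x',\sigma;B_{1/2}}=\infty .
\]
If $p<d/\delta-q/l$, one can arrange that $D^k_{x'}u\notin L_\infty(B_{1/2})$.
\end{theorem}

One might hope that (i) holds with $q$ in place of $q_*$ for all $p>d$. This is false.

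\begin{theorem}\label{high}
For every $\ep>0$ there is $m_0$ with the following property. If $m\ge m_0$, $\nu=1/2$, $p>d$, $\sigma\in(0,1)$, and $\sigma>(1+\ep)\delta-d/p$, then there is no constant $N$ for which \eqref{est} holds with $k=2$ and $f=Lu$ for all $L$ and all $u\in W^2_\infty(B_1)$.
\end{theorem}

\begin{remark}
If $q\ge m$, $p=2d$, and $\delta=1$, then $\sigma_2(q)\ge\delta-d/p+1/12$. Taking $\ep=1/20$, we see that $\sigma_2(q)$ is not an admissible exponent for large $m$.
\end{remark}

The proof of Theorem \ref{main} (i) rests on the following weighted form of Lin's estimate.

\begin{theorem}\label{green}
Let $a$ be smooth in $\bar B_2$, let $G\ge0$ be the Green function of $-L$ in $B_2$, and put $\ep_d=c_d/(1+c_d)$. For all $u\in W^2_d(B_2)$ and $x_0\in B_2$,
\[
\Big(\int_{B_1}G(x_0,x)|D^2u|^{\ep_d}dx\Big)^{1/\ep_d}\le N(d,\nu)\Big(|u|_{0;B_2}+\int_{B_2}G(x_0,x)|Lu|\,dx\Big).
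\]
\end{theorem}

\section{The proofs: Estimates}\label{sec3}

\subsection{Proof of Theorem \ref{green}}
We call a function DC if it is locally a difference of convex functions. This class is closed under linear combinations, maxima, and minima. The Hessian of a DC function is a measure whose absolutely continuous part is the pointwise Hessian, which exists a.e. The pointwise Hessians of two DC functions agree a.e.\ on the set where the functions agree.

Let $\mathcal W$ be the set of convex functions on $\bR^d$ that equal $|x|^2/2$ outside a bounded set.

\begin{lemma}\label{split}
Let $w\in\mathcal W$, let $\varphi\ge0$ be continuous with compact support, and suppose $\det D^2w\ge\lambda>0$ a.e.\ in $\Omega=\{\varphi>0\}$. Then there is $\bar w\in\mathcal W$ with $\bar w\le w$ such that
\[
\det D^2\bar w\ge2\lambda\ \text{ a.e. in }\{\bar w>w-\varphi\},\qquad |\Omega\cap\{\bar w<w-\varphi\}|\le|\Omega|/2 .
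\]
\end{lemma}

\begin{proof}
Put $g=w-\varphi$. Let $\mathcal F$ be the family of convex $v\le w$ with $\det D^2v\ge2\lambda$ a.e.\ in $\{v>g\}$. It is closed under maxima, and it contains the convex envelope of $g$, which lies in $\mathcal W$. For convex $v$, the determinant condition says that $b^{ij}D_{ij}v\ge d(2\lambda)^{1/d}$ as distributions for every constant positive definite $b$ with $\det b=1$. Hence $\mathcal F$ is closed under increasing limits, and $\bar w:=\sup\mathcal F$ lies in $\mathcal F\cap\mathcal W$.

Let $E=\{\bar w<w\}$, a bounded open set. Suppose that a strictly convex quadratic polynomial $P$ touches $\bar w$ locally from below at $x_1\in E$. Then $\det D^2P\le2\lambda$ and $\bar w(x_1)\ge g(x_1)$. Otherwise, replacing $\bar w$ near $x_1$ by $\max\{\bar w,P-t|x-x_1|^2+t'\}$, with $0<t'\ll t\ll1$, would give a larger member of $\mathcal F$.

It follows that the Monge--Amp\`ere measure $M\bar w$ is at most $2\lambda\,dx$ in $E$ and vanishes in $\{\bar w<g\}$. Indeed, the inf-convolutions of $\bar w$ are convex and $C^{1,1}$, they inherit these bounds on the determinant a.e.\ on compact subsets, and their Monge--Amp\`ere measures converge weakly to $M\bar w$.

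Since $\bar w\le w$ with equality on $\partial E$, we have $\partial w(E)\subset\partial\bar w(E)$; see \cite[Chapter 1]{Gu} for these facts about $M$. Thus
\[
\lambda|E\cap\Omega|\le Mw(E)\le M\bar w(E)\le2\lambda|E\cap\{\bar w\ge g\}|.
\]
The sets $E\cap\{\bar w\ge g\}$ and $\Omega\cap\{\bar w<g\}$ partition $E\cap\Omega$, and the lemma follows.
\end{proof}

By approximation we may take $u$ smooth in $\bar B_2$. Both integrals in the theorem are continuous in $x_0$, so we may replace $G(x_0,\cdot)$ by $\rho=\int\eta(x_0)G(x_0,\cdot)\,dx_0$, where $\eta\in C_c^\infty(B_2)$ is a probability density. Then $\rho\ge0$ is smooth and
\begin{equation}\label{rho}
D_{ij}(a^{ij}\rho)=-\eta\le0,\qquad\norm{\rho}_{L_{d/(d-1)}(B_2)}\le N,
\end{equation}
the last bound being the dual form of the ABP estimate. We normalize so that $|u|_{0;B_2}+\int\rho|Lu|\le1$.

For a DC function $z$, let $\mu_z$ be the measure $\rho a^{ij}D_{ij}z$, and put $\norm z=|\mu_z|(B_2)$. If $z_+$ has compact support in $B_2$, then
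\begin{equation}\label{kato}
\mu_z(\{z>0\})\le0,\qquad\norm{z_+}\le2\mu_z^-(\{z>0\}).
\end{equation}
To see this, note that $\mu_{z_+}(B_2)\le0$ by \eqref{rho}. Mollifying $z$ gives $\mu_{F(z)}\ge F'(z)\mu_z$ for smooth convex $F$, and hence Kato's inequality $\mu_{z_+}\ge1_{\{z>0\}}\mu_z$. These two facts imply \eqref{kato}.

A \emph{cell} is a triple $(\varphi,w,\lambda)$ as in Lemma \ref{split}, with $\varphi$ a DC function compactly supported in $B_2$. Its \emph{cost} is $\mu_w(\Omega)+2\norm\varphi$. Put $\beta=1/(100d)$ and $\psi=w-\bar w\ge0$. We assign to the cell two children,
\[
(\varphi_1,\bar w,2\lambda)\ \text{ and }\ (\varphi_2,w,\lambda),\qquad
\varphi_1=\beta(\varphi-\psi)_+,\quad\varphi_2=\beta\min\{(\psi-\varphi)_+,\varphi\}.
\]
They are cells. Their positivity sets $\Omega^1,\Omega^2$ are disjoint subsets of $\Omega$, and $|\Omega^2|\le|\Omega|/2$. Therefore
\begin{equation}\label{vol}
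\frac{|\Omega^1|}{2\lambda}+\frac{|\Omega^2|}{\lambda}\le\frac34\,\frac{|\Omega|}\lambda .
\end{equation}

For $t=1,2$, apply \eqref{kato} to $z_t=t\varphi-\psi$, whose positivity set lies in $\Omega$. Since $\mu_w,\mu_{\bar w}\ge0$, we get
\begin{equation}\label{zt}
\mu_{\bar w}(\{z_t>0\})\le\mu_w(\{z_t>0\})+t\norm\varphi,\qquad\norm{(z_t)_+}\le2t\norm\varphi+2\mu_w(\Omega).
\end{equation}
Because $\varphi_2=\beta(\varphi-(z_2)_++(z_1)_+)$, this gives
\[
\mu_{\bar w}(\Omega^1)+\mu_w(\Omega^2)\le\mu_w(\Omega)+\norm\varphi,\qquad
\norm{\varphi_1}+\norm{\varphi_2}\le\beta\big(9\norm\varphi+6\mu_w(\Omega)\big).
\]
So the two children together cost at most $1+12\beta$ times as much as their parent. Also $\varphi_1+\varphi_2=\beta\min\{|\varphi-\psi|,\varphi\}$, whence
\begin{equation}\label{hess}
|D^2\varphi|\le\beta^{-1}|D^2(\varphi_1+\varphi_2)|+1_{\{z_2>0\}}|D^2\psi|\quad\text{a.e.}
\end{equation}
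By convexity $|D^2\psi|\le N(Lw+L\bar w)$ a.e. By \eqref{zt}, the integral of the last term of \eqref{hess} against $\rho$ is thus at most $N$ times the cost of the cell.

Start from the cell $(\Phi,|x|^2/2,1)$, where $\Phi=(u+4-2|x|^2)_+$. Its cost is at most $N$ by \eqref{kato}, and $\Phi>0$ in $B_1$. Let $\Omega_n$ be the disjoint union of the positivity sets of the $n$th generation, and regard $\lambda$ as a function on $\Omega_n$. In each cell $Lw\ge d\nu\lambda^{1/d}$ a.e. Hence, by \eqref{rho} and \eqref{vol},
\[
\Big(\int_{\Omega_n}\rho\Big)^2\le\int_{\Omega_n}\rho\lambda^{1/d}\int_{\Omega_n}\rho\lambda^{-1/d}\le N(1+12\beta)^n\Big(\frac34\Big)^{n/d}\le Ne^{-n/(6d)} .
\]
Outside $\Omega_n$ the functions of the $n$th generation vanish, so iterating \eqref{hess} gives
\[
\int_{B_2\setminus\Omega_n}\rho|D^2\Phi|\le N\sum_{j<n}(\beta^{-1}+12)^j\le Nd^{8n}.
\]
H\"older's inequality on each set $\Omega_n\setminus\Omega_{n+1}$ now yields
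\[
\int_{\Omega_0}\rho|D^2\Phi|^{\ep_d}\le N\sum_{n\ge0}d^{8n\ep_d}e^{-n(1-\ep_d)/(12d)}\le N,
\]
because $8c_d\log d<1/(12d)$. Since $D^2\Phi=D^2u-4I$ in $B_1$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{main}}
By rescaling balls of radius $K^{-1/\delta}/2$, it suffices to treat the case $[a]_{x',\delta;B_1}\le1$; this produces the power of $K$ in \eqref{est}. After subtracting a polynomial of degree less than $k$ and dividing by a constant, we may assume that $[f]_{x',\sigma;B_1}\le1$ and $\norm u_{W^k_p(B_1)}\le1$.

In cases (i) and (ii) put $l=k$ and $U=u$. In case (iii) put $l=1$ and $U=Du$. The letters $V,W,Z$ are related to $v,w,z$ in the same way. Let $\omega=q_*/p$ in case (i) and $\omega=q/p$ otherwise, and set
\[
\gamma=l+\sigma,\qquad\kappa=\delta-\sigma\in(0,1),\qquad\tau=1-\delta/\gamma\in(0,1).
\]
Then $\tau\gamma=l-\kappa$, and the hypothesis on $\sigma$ reads
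\begin{equation}\label{hyp}
d/p-\kappa\le\omega(1-\tau).
\end{equation}

Let $g^t(x)=\int g(x'-ty',x'')\zeta(y')\,dy'$, where $\zeta$ is smooth, supported in the unit ball of $\bR^q$, and reproduces polynomials of degree at most two. H\"older's inequality in $x'$ gives, for every ball of radius $s$,
\begin{equation}\label{moll}
\Big(\fint_{B_s(x)}|g^t|^p\Big)^{1/p}\le Ns^{-d/p}(s/t)^{q/p}\norm g_{L_p}.
\end{equation}

Given $x_0$, let $a_0=a(x_0',x'')$ and $f_0=f(x_0',x'')$, and let $L_0,\cL_0$ be the corresponding operators. In cases (ii) and (iii), a \emph{frozen solution} is a $W^k_2$ solution of $\cL_0v=\dv f_0$ or $L_0v=f_0$. In case (i), fix smooth $a_n(x'')\to a_0$ a.e.\ satisfying \eqref{ell}, with operators $L_n$. A frozen solution is then a uniform limit of $W^2_p$ solutions of $L_nv=f_0$, along one subsequence fixed for each $x_0$.

There is $\delta_0=\delta_0(d,\nu)\in(0,1)$ such that, if $v$ is a frozen solution in a ball $B_r$ or the difference of two, then for $i=1,2,3$
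\begin{equation}\label{frozen}
r^i|D^i_{x'}V|_{0;B_{r/2}}+r^{i+\delta_0}[D^i_{x'}V]_{\delta_0;B_{r/2}}\le N|V|_{0;B_r}.
\end{equation}
Indeed, for the homogeneous equation $V$ satisfies an interior $C^{\delta_0}$ estimate. In cases (i) and (ii) this is the Krylov--Safonov or De Giorgi--Nash theorem. In case (iii) it is the bound $[Dv]_{\delta_0;B_{1/2}}\le N\norm v_{L_2(B_1)}$ for $W^2_2$ solutions of $L_0v=0$, proved in \cite[\S3.3]{DK}. Difference quotients in $x'$, as in \cite[\S5.3]{CC}, then give \eqref{frozen}. In general, $v-v^{r/8}$ solves the homogeneous equation, and the $x'$-derivatives of $V^{r/8}$ are bounded directly. This gives the first bound in \eqref{frozen}. The second follows because $D^i_{x'}v$ solves the homogeneous equation.

The following lemma is proved in the next two subsections.

\begin{lemma}\label{approx}
The function $U$ is continuous and $|U|\le N$ in $B_{7/8}$. For each $\eta\in(0,1)$ there are $c_\eta\in(0,1/20)$ and $N_\eta$ with the following property. Let $B_R(x_0)\subset B_{3/4}$ and $r_j=2^{-j}(c_\eta R)^{1/\tau}$. Suppose that
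\[
|U-U^t|\le Xt^\gamma\quad\text{in }B_R(x_0)\quad\text{for all }t\in[\ep,1/8].
\]
Then for each $j\ge0$ with $r_j\ge\ep$ there is a frozen solution $v_j$ in $B_{r_j}(x_0)$ with
\[
|U-V_j|_{0;B_{r_j}(x_0)}\le Mr_j^\gamma,\qquad M=N\eta X+N_\eta R^{-A}.
\]
Here $N$ and $A$ do not depend on $\eta$, and no constant depends on $\ep$.
\end{lemma}

Enlarging $N_\eta$ and $A$, we may assume $M\ge r_0^{-\gamma}$. Put $V_{-1}=0$. Then $|V_j-V_{j-1}|\le NMr_j^\gamma$ in $B_{r_j}(x_0)$. Applying \eqref{frozen} to these differences and summing, we get
\begin{equation}\label{Vj}
|D^l_{x'}V_j|\le NM,\qquad|D^{l+1}_{x'}V_j|\le NMr_j^{\sigma-1}\quad\text{in }B_{r_j/2}(x_0).
\end{equation}
If $t\ge\ep$ and $r_j/4<t\le r_j/2$, then comparison with $V_j$ and Taylor's formula give $|U-U^t|(x_0)\le NMt^\gamma$. For $t>r_0/2$ the same bound follows from $|U|\le N$. Thus the bounded function
\[
X(\varrho)=\sup_{\ep\le t\le1/8}t^{-\gamma}|U-U^t|_{0;B_\varrho}
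\]
satisfies, for a fixed small $\eta$,
\[
X(\varrho)\le\tfrac12X(\varrho')+N(\varrho'-\varrho)^{-A},\qquad5/8\le\varrho<\varrho'\le3/4 .
\]
The usual iteration \cite[Lemma 3.1, p.~161]{Gi} gives $X(5/8)\le N$, uniformly in $\ep$.

We may now use Lemma \ref{approx} for every $x_0\in B_{9/16}$ and every $j$, with $R=1/16$ and $M\le N$. By \eqref{Vj},
\[
|D^l_{x'}U^t-D^l_{x'}V_j|\le Nr_j^\sigma\quad\text{in }B_{r_j/4}(x_0),\qquad r_j/8\le t\le r_j/4 .
\]
Evaluating at $x_0$ shows that $D^l_{x'}U^{r_j/4}$ converges uniformly in $B_{9/16}$ at the rate $r_j^\sigma$. Its limit is $D^l_{x'}U$. So for $x_0\in B_{1/2}$,
\[
|D^l_{x'}U-D^l_{x'}V_j|\le Nr_j^\sigma\quad\text{in }B_{r_j/4}(x_0).
\]
Together with \eqref{Vj}, this proves \eqref{est}. If $\sigma<\delta_0$, summing the H\"older bounds in \eqref{frozen} gives $[D^l_{x'}V_j]_{\delta_0;B_{r_j/2}(x_0)}\le Nr_j^{\sigma-\delta_0}$. Then $D^l_{x'}U$ oscillates by at most $Nr_j^\sigma$ in $B_{r_j/4}(x_0)$, which is the estimate in all variables. \qed

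\subsection{Proof of Lemma \ref{approx} in case (i)}
The first assertion is the Sobolev embedding. All balls below are centered at $x_0$. Let $G_n^r$ be the Green function of $-L_n$ in $B_{2r}$, and put
\[
\ga F_r=\limsup_{n\to\infty}\ \sup_{x\in B_{2r}}r^{-2}\int_{B_r}G^r_n(x,y)|F(y)|\,dy .
\]
This is a monotone semi-norm, and $\ga F_r\le N(\fint_{B_r}|F|^d)^{1/d}$ by the ABP estimate. Define $\theta\in(0,1)$ by $\theta/\ep_d+(1-\theta)d/p=1$, so that
\[
\frac\theta{1-\theta}=c_d\Big(1-\frac dp\Big)\ge\omega .
\]
With respect to the Green measure, we bound the $L_{\ep_d}$ norm of $D^2z$ by Theorem \ref{green} and its $L_{p/d}$ norm by the ABP estimate. Since $G_n^r\le G_n^{2r}$ and $L_nz\to L_0z$ in $L_p$, H\"older's inequality gives, for $z\in W^2_p(B_{2r})$,
\begin{equation}\label{interp}
\ga{D^2z}_r\le N\big(r^{-2}|z|_{0;B_{2r}}+\ga{L_0z}_{2r}\big)^\theta\Big(\fint_{B_r}|D^2z|^p\Big)^{(1-\theta)/p}.
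\end{equation}

For $r\le2r_0$ define
\[
S(r)=\sup_{|y'|\le r^\tau}\ga{D^2u(x'+y',x'')}_r .
\]
Let $\ep\le r\le r_0$ and $h=r^\tau$. We take $c_\eta$ so small that $r\le h/3$. Put $t_i=2^ir$ and choose $J$ with $h/6<t_J\le h/3$. For $|y'|\le h$, decompose $z=u(x'+y',x'')$ as
\[
z=z^{t_J}+\sum_{i=0}^Jz_i,\qquad z_0=z-z^{t_0},\quad z_i=z^{t_{i-1}}-z^{t_i}.
\]

We have $L_0u=f+(a_0^{ij}-a^{ij})D_{ij}u$, and $L_0$ commutes with translations in $x'$. The translations occurring in $z_i$ have length at most $4h/3\le(2r)^\tau$, because $\tau\ge1/2$. Hence $\ga{L_0z_i}_{2r}\le Nt_i^\sigma+Nh^\delta S(2r)$. Since $t_i^\sigma\le r^{-2}t_i^\gamma=r^{-\kappa}(t_i/h)^\gamma$, we obtain
\[
r^{-2}|z_i|_{0;B_{2r}}+\ga{L_0z_i}_{2r}\le N(X+1)r^{-\kappa}(t_i/h)^\gamma+Nh^\delta S(2r).
\]
By \eqref{moll}, \eqref{hyp}, and $\omega\le q/p$,
\[
\Big(\fint_{B_r}|D^2z_i|^p\Big)^{1/p}\le Nr^{-d/p}(r/t_i)^{q/p}\le Nr^{-\kappa}(h/t_i)^\omega ,
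\]
and likewise $\ga{D^2z^{t_J}}_r\le Nr^{-\kappa}$.

We apply \eqref{interp} to each $z_i$ and sum. As $\theta\gamma-(1-\theta)\omega\ge\theta$, the sums are geometric, and
\[
S(r)\le N(X+1)^\theta r^{-\kappa}+N\big(h^\delta S(2r)\big)^\theta r^{-(1-\theta)d/p}.
\]
By Young's inequality the last term is at most $\frac12S(2r)+Nh^{\delta\omega}r^{-d/p}$. Since $\tau\gamma\ge1$, we have $\tau\delta\ge1-\tau$, so $h^{\delta\omega}r^{-d/p}\le r^{-\kappa}$ by \eqref{hyp}. Iterating from $S(2r_0)\le Nr_0^{-d/p}$, we find
\[
S(r_j)\le N\big((X+1)^\theta+r_0^{-d/p}\big)r_j^{-\kappa}.
\]

For $r=r_j$, solve $L_nw_n=(L_nu-f_0)1_{B_r}$ in $B_{2r}$ with zero boundary values. By the Krylov--Safonov estimate, along a diagonal subsequence $u-w_n$ converges uniformly in $B_r$ to a frozen solution $v_j$. Moreover,
\[
|u-v_j|_{0;B_r}\le r^2\ga{L_0u-f_0}_r\le Nr^2\big(r^\sigma+r^\delta S(r)\big).
\]
Since $(X+1)^\theta\le\eta X+N_\eta$, this is the required bound. \qed

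\subsection{Proof of Lemma \ref{approx} in cases (ii) and (iii)}
We say that $z\in W^k_2$ has data $F$ if $\cL z=\dv F$ or $Lz=F$, respectively. We need two facts on small balls. The first is Caccioppoli's inequality,
\[
\norm{DZ}_{L_2(B_{s/2})}\le N\norm F_{L_2(B_s)}+Ns^{-1}\norm{Z-c}_{L_2(B_s)}\quad\text{for constant }c.
\]
The second is that, for the frozen operator, every $F\in L_2(B_s)$ is the data of some $w$ with
\begin{equation}\label{solve}
s^{-1}\norm W_{L_2(B_s)}+\norm{DW}_{L_2(B_s)}\le N\norm F_{L_2(B_s)}.
\end{equation}

In case (ii) both are classical. In case (iii) we use \cite[Theorem 2.2]{DoKr}: if $a_0$ depends on only two variables and $\lambda>0$, then $L_0-\lambda$ maps $W^2_2(\bR^d)$ onto $L_2(\bR^d)$, and
\[
\lambda\norm w_{L_2}+\sqrt\lambda\norm{Dw}_{L_2}+\norm{D^2w}_{L_2}\le N(d,\nu)\norm{L_0w-\lambda w}_{L_2}.
\]
As $\lambda\to0$ with fixed right-hand side, $\lambda w\to0$ weakly. Subtracting affine functions, we get \eqref{solve}. The first fact follows from the estimate with $\lambda=0$ by a cutoff, since $|a-a_0|\le s^\delta$ in $B_s(x_0)$.

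Now freeze the coefficients at the center of a small ball $B_t$, subtract the function given by \eqref{solve}, and use the $C^{\delta_0}$ estimate for the homogeneous equation. This gives, for $s\le t$,
\[
\int_{B_s}|DZ|^2\le N\big((s/t)^{d-2+2\delta_0}+t^{2\delta}\big)\int_{B_t}|DZ|^2+N\int_{B_t}|F|^2 .
\]
Note that $p>m$, because $\sigma_1(q)>0$. Fix $0<\alpha<\min\{\delta_0,1-m/p\}$, and in this subsection put
\[
\ga F_r=\sup_{x\in B_r,\ 0<s\le r}(s/r)^{1-\alpha}\Big(s^{-d}\int_{B_s(x)\cap B_r}|F|^2\Big)^{1/2},\qquad B_r=B_r(x_0).
\]
The iteration lemma \cite[Lemma 2.1, p.~86]{Gi} and Morrey's Dirichlet growth theorem give, for small $r$,
\begin{equation}\label{morrey}
\ga{DZ}_r+r^{-1}|Z|_{0;B_r}\le N\ga F_{2r}+Nr^{-1}\Big(\fint_{B_{2r}}|Z|^2\Big)^{1/2}.
\end{equation}
The same holds for the frozen operator.

The function $z=u-u^h$ has data $F=f-f^h+(aD^ku)^h-aD^ku^h$. By \eqref{moll} and \eqref{morrey},
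\[
\ga{DU}_{2r}\le N\Big(1+r^{-d/p}(r/h)^{q/p}+r^{-1}\Big(\fint_{B_{4r}}|U-U^h|^2\Big)^{1/2}\Big).
\]
Taking $r$ and $h$ fixed and small, we get the first assertion of the lemma from Morrey's theorem.

Next take $r=r_j$ and $h=\eta r^\tau$, with $c_\eta$ so small that $h\ge r$. By \eqref{hyp} and $\tau\gamma=1-\kappa$,
\[
\ga{DU}_{2r}\le N(\eta X+\eta^{-q/p})r^{-\kappa}.
\]
Let $w$ be given by \eqref{solve} in $B_{2r}$ with $F=f-f_0+(a_0-a)D^ku$. Then $v_j=u-w$ is a frozen solution. By \eqref{morrey},
\[
|W|_{0;B_r}\le Nr\big(r^\sigma+r^\delta\ga{DU}_{2r}\big)\le N(\eta X+\eta^{-q/p})r^\gamma .
\]
This proves the lemma. \qed

\section{The proofs: Counterexamples}\label{sec4}

In this section we write $y=(y_1,\dots,y_m)$ for $x''$.

\subsection{Proof of Theorem \ref{sharp}}
The solution is built from two modes. At each stage a perturbation of size $r^\delta$ transfers a little of one mode to the other in the region $|x'|\lesssim r$. The new mode is then amplified and the old one is damped. The modes are the components of
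\[
P(y)=(y_1,y_2)\ \text{ if }k=1,\qquad P(y)=\big(\tfrac12(y_1^2-y_2^2),\,y_1y_2\big)\ \text{ if }k=2 .
\]

\begin{lemma}\label{block}
Let $e\in\bR^2$ be a unit vector and $\lambda>0$. There are a smooth symmetric positive definite $A$ on $\bR^m$ and a smooth $\Psi:\bR^m\to\bR^2$ such that:
\begin{enumerate}[(a)]
\item for $g\in\bR^2\setminus\{0\}$, the function $v=g\cdot\Psi$ solves $D_i(A^{ij}D_jv)=0$ if $k=1$, or $A^{ij}D_{ij}v=0$ if $k=2$, and $D^kv$ vanishes nowhere;
\item $A=I$ and $\Psi=P$ for $|y|\ge1/2$;
\item $A=I$ and $\Psi=(I+(\lambda-1)e\otimes e)P$ for $|y|\le c(m)\min\{1,\lambda^{-1/l}\}$.
\end{enumerate}
For $\lambda$ near $1$, the pair $(A,\Psi)$ can be taken smooth in $(\lambda,y)$ and equal to $(I,P)$ at $\lambda=1$.
\end{lemma}

\begin{proof}
Rotations of the $(y_1,y_2)$-plane rotate $P$, so we may take $e=(1,0)$. By dilation, it is enough to obtain (b) outside a ball whose radius depends only on $m$. We take $A$ diagonal and $\Psi_2=P_2$.

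Let $\chi\in C_c^\infty(-2,2)$ be even, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For a small $c_0(m)$, choose an even $H\in C^\infty_c(-c_0,c_0)$ with $1+H''>0$ and $H''=\lambda-1$ for $|t|\le c_0\min\{1,1/\lambda\}/4$. Since $t+H'(t)$ is odd and increasing, $|H|\le c_0^2$. With $\hat y=(y_2,\dots,y_m)$, put
\[
w=\tfrac12y_1^2+\chi(|\hat y|)H(y_1)-\frac1{m-1}\Big(\tfrac12|\hat y|^2+\chi(y_1)H(|\hat y|)\Big).
\]
The supports of $H$ and $\chi'$ are disjoint, so $D_{11}w>0>\Delta_{\hat y}w$. Thus $A=\operatorname{diag}(-\Delta_{\hat y}w/D_{11}w,1,\dots,1)$ is positive definite and $A^{ij}D_{ij}w=0$. If $k=1$, take $\Psi_1=D_1w$. If $k=m=2$, take $\Psi_1=w$.

Let $k=2$ and $m\ge3$. It suffices to find $\Psi_1$ as in (b) and (c) such that the diagonal of $D^2\Psi_1$ has entries of both signs at every point; a partition of unity then provides $A$. For $\lambda\le2$, take
\[
\Psi_1=P_1+\chi(|(y_3,\dots,y_m)|)(w-P_1),
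\]
with the two-dimensional $w$. In all the cases so far, for $\lambda$ near $1$ we may take $H$ proportional to $\lambda-1$ and alter only $A^{11}$. This gives the last assertion.

For $\lambda>2$ we use a variant of the splitting cycle of \cite{LST}; the underlying phenomenon was discovered by M. V. Safonov \cite{Sa}. Suppose that $\Psi_1=\frac12\sum M_ny_n^2$ in a box $\prod[-s_n,s_n]$ with $s_n\ge c(1+|M_n|)^{-1/2}$. Suppose also that $|M_i|\le1$, and that two other entries have opposite signs and modulus at least $1$. Given $M'$, add to $\Psi_1$ the function
\[
\tfrac12(M'-M_i)y_i^2\,\chi(2y_i/s)\prod_{n\ne i}\chi(2y_n/s_n),\qquad s=\min\{s_i,\ c'(1+|M'|)^{-1/2}\}.
\]
For $n\ne i$ this changes $D_{nn}\Psi_1$ by at most $N(c'/c)^2(1+|M_n|)$, so the two signs persist if $c'$ is small. In a smaller box of the same kind, $M_i$ has been replaced by $M'$. Five such steps finish the proof:
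\[
(1,-1,0)\to(1,-1,1)\to(\lambda,-1,1)\to(\lambda,-1,-1)\to(\lambda,-\lambda,-1)\to(\lambda,-\lambda,0).\qedhere
\]
\end{proof}

\emph{Parameters.} The function \eqref{root}, with $s=q$, is negative at $\delta-l$ and positive at $\delta$. So we can choose $\sigma'\in(\sigma_l(q),\sigma)$, negative if $\sigma_l(q)<0$, with $\kappa:=\delta-\sigma'\in(0,l)$. The inequality $\sigma'>\sigma_l(q)$ says that $\kappa pT<mT+q$ for $T=1+\delta/(l-\kappa)$. We fix a slightly larger $T$, and then $T_0\in(1,T)$ close to $T$, so that
\begin{equation}\label{param}
b:=\frac{\kappa T+\delta-\kappa}{T_0-1}<l,\qquad\kappa pT<mT_0+q,\qquad kT>k+\delta .
\end{equation}
Fix $M$ with $M(T-T_0)>\kappa+2T^2$. Since $b<l$, we can fix a small $\rho>0$ such that (c) holds for $|y|\le2\rho$ whenever $\lambda\le\rho^{-b}$. Put
\[
n_i=\lceil T^i\rceil,\quad r_i=\rho^{n_i},\quad\phi(x')=e^{1-\sqrt{1+|x'|^2}},\quad\vartheta_i(x')=r_i^\delta\phi(x'/r_i).
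\]
The constants below do not depend on the starting index $i_0$, which will be large.

\emph{Construction.} For $|y|\ge r_{i_0}$ let $u=g\cdot P$ with $g=(r_{i_0}^{-\kappa},0)$, and let $\mathcal A=I$. In each successive shell $\rho s\le|y|\le s$ we choose $e$ and $\lambda$, and set
\[
u=s^kg(x')\cdot\Psi(y/s),\qquad\mathcal A=A(y/s).
\]
We then pass to the next shell with $g$ replaced by $(I+(\lambda-1)e\otimes e)g$. Thus $u$ is smooth for $y\ne0$, and for each $x'$ it solves the equation in $y$ with coefficients $\mathcal A$.

Stage $i\ge i_0$ consists of the shells between $r_i$ and $r_{i+1}$. At its start, $g$ has a major component $G_i$ and a minor component $\hat G_i$; initially $\hat G_{i_0}=0$. In the first shell take $e=(1,1)/\sqrt2$ and $\lambda=1+2\vartheta_i(x')$. In each of the next $\alpha_i$ shells multiply the minor component by $\lambda=\rho^{-b}$. In each of the remaining $\beta_i=n_{i+1}-n_i-1-\alpha_i$ shells multiply the major component by $\lambda=\rho^M$. The two components then exchange roles:
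\[
G_{i+1}=\rho^{-b\alpha_i}\big(\hat G_i+\vartheta_i(G_i+\hat G_i)\big),\qquad
\hat G_{i+1}=\rho^{M\beta_i}\big(G_i+\vartheta_i(G_i+\hat G_i)\big).
\]
We take for $\alpha_i$ the least integer with $G_{i+1}(0)\ge r_{i+1}^{-\kappa}$.

All these functions are nonnegative and largest at $x'=0$. We claim that
\[
r_i^{-\kappa}\le G_i(0)\le\rho^{-b}r_i^{-\kappa},\qquad\hat G_i(0)\le r_{i+1}^2 .
\]
If this holds for $i$, then $\rho^{-b\alpha_i}$ is comparable to $r_{i+1}^{-\kappa}r_i^{\kappa-\delta}$. Hence $\alpha_i=(T_0-1)n_i+O(1)$ and $\beta_i=(T-T_0)n_i+O(1)$. Both are positive, and the choice of $M$ gives the claim for $i+1$. As $\rho^{-b\alpha_i}\hat G_i\le1$, we also have
\begin{equation}\label{Gi}
G_{i+1}\le1+Nr_{i+1}^{-\kappa}\phi(x'/r_i).
\end{equation}

The functions $G_i$ and $\hat G_i$ are nonnegative combinations of products of distinct $\vartheta_j$ with $j<i$. Since $|D^n\vartheta_j|\le Nr_j^{-n}\vartheta_j$ and $\sum_{j<i}r_j^{-1}\le Nr_{i-1}^{-1}$, Leibniz's rule gives
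\begin{equation}\label{logs}
|D^nG_i|\le Nr_{i-1}^{-n}G_i,\qquad|D^n\hat G_i|\le Nr_{i-1}^{-n}\hat G_i,\qquad n\le3 .
\end{equation}

\emph{Integrability.} Consider a shell of stage $i>i_0$ with outer radius $s$, and put $\Lambda=\min\{(r_i/s)^b,\rho^{-b\alpha_i}\}$. There, the derivatives of $u$ of order at most $k$ are bounded by
\[
N|g|\le N\big(1+G_i+\Lambda r_i^{\delta-\kappa}\phi(x'/r_i)\big).
\]
The product $s^m\Lambda^p$ is largest when $s=r_i$ or $s=\rho^{\alpha_i}r_i$. By \eqref{Gi}, the integral of $|g|^p$ over the part of the shell in $B_1$ is therefore at most
\[
N\big(r_i^m+r_{i-1}^{mT+q-\kappa pT}+r_i^{d+(\delta-\kappa)p}+r_i^{mT_0+q-\kappa pT}\big).
\]
All the exponents are positive by \eqref{param}, and the stage has $O(|\log r_i|)$ shells. As $\{y=0\}$ has codimension at least two, $u\in W^k_p(B_1)$.

\emph{The coefficients.} Put $E=D^k_{x'}u\otimes D^k_yu/|D^k_yu|^2$, and define the symmetric matrix $a$ by
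\[
a\xi\cdot\xi=\begin{cases}|\xi'-E\xi''|^2+\mathcal A\xi''\cdot\xi'',&k=1,\\[2pt]
|\xi'|^2+\big(\mathcal A-\Delta_{x'}u\,D_y^2u/|D_y^2u|^2\big)\xi''\cdot\xi'',&k=2.\end{cases}
\]
If $k=2$, then $Lu=0$ a.e. If $k=1$, then $aDu=(0,\mathcal AD_yu)$ is divergence free for $y\neq0$. It lies in $L_2(B_1)$ and $m\ge2$, so a cutoff argument gives $\cL u=0$ in $B_1$.

The matrix $\mathcal A$ is uniformly elliptic. It depends on $x'$ only through $\vartheta_i$, in the first shell of each stage, so $[\mathcal A]_{x',\delta}\le N$. It remains to show that $E$ is small and $[E]_{x',\delta}\le N$.

Fix a shell of stage $i$. By (a), $|D_y^ku|$ is comparable to $|g|$. Let a superscript $0$ mean that $\vartheta_i$ has been replaced by zero. Put $Y=(s^{-k}u,D^k_yu)$ and $\eta=\min\{1,r_i^\delta(r_i/s)^k\}$. Componentwise, $0\le g^0\le g$. Also $|g-g^0|\le N\eta|g|$: during the amplification this holds because $b\le k$, and afterwards $\eta=1$. With \eqref{logs} and the last assertion of Lemma \ref{block}, we obtain for $n\le3$
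\[
|D^n_{x'}Y^0|\le Nr_{i-1}^{-n}|g^0|,\qquad|D^n_{x'}(Y-Y^0)|\le N\eta r_i^{-n}|g| .
\]
By \eqref{param}, for $n=0,1$ it follows that
\[
|D^n_{x'}E^0|\le Ns^kr_{i-1}^{-k-n}\le Nr_{i-1}^{\delta-n},\qquad
|D^n_{x'}(E-E^0)|\le N\eta s^kr_i^{-k-n}\le Nr_i^{\delta-n}.
\]
For the second bound, use the mean value theorem when $\eta$ is small, and estimate $E$ and $E^0$ separately otherwise. Hence $[E]_{x',\delta}\le N$ and $|E|\le Nr_{i_0-1}^\delta$. So $a$ satisfies \eqref{ell} for some $\nu$ when $i_0$ is large.

\emph{Conclusion.} Choose $y^{(i)}$ with $|y^{(i)}|=\rho r_i$ at which the major mode of stage $i$ vanishes and the minor one is positive. With a fixed $c>0$,
\[
u(x',y^{(i)})=cr_i^k\big(\hat G_i+\vartheta_i(G_i+\hat G_i)\big).
\]
By \eqref{logs}, $u(r_i\xi',y^{(i)})/(r_i^{k+\delta}G_i(0))\to c\phi(\xi')$ in $C^3_{loc}$. Hence $D^k_{x'}u(\cdot,y^{(i)})$ oscillates by at least $N^{-1}r_i^{\sigma'}$ in $\{|x'|\le r_i\}$ for large $i$. Both assertions of the theorem follow. \qed

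\subsection{Proof of Theorem \ref{high}}
Fix an integer $R\ge40^{1+1/\ep}$, put $n=R^2$, and let $m\ge2n+1$. We describe a procedure that divides the $x'$-dependence of $a$ by $R/40$ and multiplies $D^2u$ by at most $R$, while $Lu$ and $D^2_{x'}u$ hardly change. Indices refer to the $y$-variables, and $\Pi_J$ is the projection onto the coordinates $y_i$ with $i\in J$.

\emph{Splitting.} Suppose that on $\bR^q\times\bar Q$, where $Q$ is a cube, $u$ is smooth with bounded support and $a=a(x')$ is smooth and diagonal. Let $a^\pm(x')$ be smooth and diagonal, and suppose that for some $i$
\[
a=\pi^+a^++\pi^-a^-,\qquad\pi^\pm=\frac{a_{ii}}{2a^\pm_{ii}},\qquad\pi^++\pi^-=1 .
\]
Then $c=(a-a^+):D^2u/a^+_{ii}$ satisfies $a^\pm:(D^2u\pm c\,e_i\otimes e_i)=a:D^2u$.

By the symmetric case of \cite[Lemma 2.1]{AFS}, for any $\ep'>0$ there is $\psi\in W^2_\infty(Q)$ with the following properties. It is quadratic on each of countably many open sets that cover almost all of $Q$, it vanishes with its gradient on $\partial Q$, $\norm\psi_{C^1}<\ep'$, and $D^2\psi$ is a.e.\ within $\ep'$ of $\pm e_i\otimes e_i$.

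Replace $u$ by $u+c\psi$, replace $a$ by $a^\pm$ according to the sign, and subdivide the pieces into cubes. This adds $\pm c\,e_i\otimes e_i$ to $D^2u$ and preserves $Lu$, up to errors that are arbitrarily small together with their $x'$-gradients. We choose $\ep'$ separately in each cube, so that the errors are uniformly small.

\emph{One round.} Call a cube \emph{active} if on it $a=I+t(x')\Pi_J$, where $J\subset\{1,\dots,2n\}$, $|J|\le n$, and $|t|\le t_0$ for a small $t_0(R)$. Choose distinct $i_1,\dots,i_n\in\{1,\dots,2n\}\setminus J$.

Let $S_j$ be the random walk starting at $0$ with steps $\pm1$ of mean $b$. Let $T$ be the minimum of $n$ and the first time that $|S_j|=R$. For $b=0$ we have $\mathbb ET=\mathbb ES_T^2\ge R^2\,\mathbb P(|S_T|=R)$ and $\mathbb ET\ge n\,\mathbb P(|S_T|<R)$, so $\mathbb ET\ge R^2/2$. Since $\mathbb E_bS_T=b\,\mathbb E_bT$, there is a smooth $b=b(x')$ with
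\[
\mathbb E_bS_T=4Rt,\qquad|b|\le9|t|/R,\qquad|Db|\le9|Dt|/R .
\]
The martingale $Z_j=\mathbb E_b[S_T\mid S_1,\dots,S_j]/(4R)$ satisfies $Z_0=t$ and $|Z_j|\le1/4$. Its increments are at most $1/(4R)$ when $b=0$, and hence at most $1/(2R)$ when $t_0$ is small.

For $j=1,\dots,T$, split in the direction $i_j$ with $\pi^\pm=(1\pm b)/2$, identifying the sign with the $j$th step of the walk. The entry with index $i_j$ changes from $1$ to $1/(1\pm b)$, and the entries with indices in $J$ change from $1+Z_{j-1}$ to $1+Z_j$. If $|D_{ii}u|\le\mathcal M$ for $i\le2n$ at the start, then $|c|\le(|b|+(1+|b|)R/2)\mathcal M$, up to the small errors. Each direction is used only once, so at the end $|D_{ii}u|\le R\mathcal M$ for $i\le2n$.

Put $t_\pm=(1\pm b)^{-1}-1$, and let $J_\pm$ be the set of those $i_j$ for which the step was $\pm1$. The coefficients are now
\[
\tfrac12(I+2Z_T\Pi_J)+\tfrac14(I+4t_+\Pi_{J_+})+\tfrac14(I+4t_-\Pi_{J_-}).
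\]
Two splittings in the direction $m$, with $\pi^\pm=1/2$, separate these three matrices. The first does not depend on $x'$ and is left alone from now on. The other two are active, with $|4t_\pm|\le40|t|/R$ and $|4Dt_\pm|\le40|Dt|/R$. All diagonal entries stay in $[1/2,2]$.

\emph{Iteration.} Start with $u_0\in C_c^\infty(\bR^d)$ and $a=I+t(x')\Pi_{\{1\}}$, where $t$ is smooth, $|t|\le t_0$, and $Dt$ is bounded. We work over one large cube, outside which $u_0=0$ and we set $a=I$. Put $f_0=\Delta u_0+tD_{y_1y_1}u_0$. After $j$ rounds we obtain $a_j$, $u_j\in W^2_\infty$, and $f_j=a_j:D^2u_j$, with $u_j$ supported in a fixed ball. We may arrange that $[f_j-f_0]_{x',\sigma}\to0$ and that $D^2_{x'}u_j\to D^2_{x'}u_0$ uniformly. With $C$ independent of $j$,
\[
[a_j]_{x',\delta}\le C(40/R)^j,\qquad|D^2u_j|\le CR^j,
\]
where the entry $D_{mm}u_j$ is bounded by means of the equation.

Suppose that \eqref{est} holds. Apply it to $h^{2+\sigma}u_j(x/h)$ with $h^\delta=C(40/R)^j$, so that $K\le2$. For large $j$ we get
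\[
[D^2_{x'}u_j]_{x',\sigma}\le N[f_j]_{x',\sigma}+C'h^{\sigma+d/p}R^j .
\]
The last term tends to zero, because $\sigma+d/p>(1+\ep)\delta$ and $(40/R)^{1+\ep}R\le1$. Hence $[D^2_{x'}u_0]_{x',\sigma}\le N[f_0]_{x',\sigma}$, with $N$ independent of $t$ and $u_0$.

Finally, let $x^1$ be the first coordinate of $x'$, fix $0\not\equiv\zeta\in C_c^\infty(\bR^d)$, and take
\[
t=t_0\cos(x^1/\ell),\qquad u_0=\zeta+\ell^2\,t\,D_{y_1y_1}\zeta .
\]
As $\ell\to0$, $f_0$ stays bounded in $C^1$, while $[D^2_{x'}u_0]_{x',\sigma}$ grows like $\ell^{-\sigma}$. This contradiction proves the theorem. \qed

\end{document}
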